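\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\title{Talagrand's inequality for stochastic differential equations with singular drift driven by a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's inequality $T_2$, for the uniform metric on any bounded time interval, for equations with additive fractional noise of Hurst parameter $H>1/2$ and a drift that need not be continuous. The drift may be bounded and measurable or, more generally, the sum of a Lipschitz field and a field in $L^q_tL^p_x$ with $1/q+Hd/p<1-H$. We show that $T_2$ can fail when this inequality is reversed, and also in the case of equality when $p=\infty$. The constant is asymptotically optimal in small time. One-dimensional equations with multiplicative noise are treated as well.
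\end{abstract}

\section{Introduction}

Let $B^H$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $1/2<H<1$. This article is about the law $\PP_x$ of the solution of
\begin{equation}\label{eq}
X_t=x+\int_0^tb(s,X_s)\dd s+\int_0^t\sigma(s)\dd B^H_s,\qquad t\in[0,T],
\end{equation}
in $\R^d$, when the drift $b$ is only measurable.

On a metric space, write $W_k$ for the Wasserstein distance of order $k$ and $\mathbf H$ for the relative entropy. The notation $\mu\in T_k(C)$ means that
\[
W_k(\nu,\mu)\le\sqrt{2C\,\mathbf H(\nu|\mu)}\quad\text{for every probability measure }\nu .
\]
The property $T_1$ amounts to a Gaussian tail \cite{bg,dgw}. The property $T_2$, introduced by Talagrand \cite{tala}, is much stronger: it is equivalent to dimension-free Gaussian concentration \cite{goz} and it implies the Poincar\'e inequality \cite{ov,bgl}.

Saussereau \cite{s} proved $T_2$ on path space for \eqref{eq} with a Lipschitz drift. He also treated scalar equations with multiplicative noise, for which he obtained $T_1$ in small time when $b$ is bounded and Lipschitz, and $T_2$ under an additional differential inequality. Riedel \cite{r} extended the additive case to general Gaussian noises, with Lipschitz or suitable one-sided Lipschitz drifts, and proved $T_k$, $k<2$, for smooth multiplicative noise. Long-time concentration, rougher noises and adapted inequalities are studied in \cite{v}, \cite{gj} and \cite{bl}. The proofs in these works compare solutions path by path, which requires regularity of $b$. For Brownian motion, irregular drifts have been reached through Zvonkin's transformation; see \cite{bmt,syz}.

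That transformation is not available for fBm. Moreover, when $H>1/2$, the classical approach by Girsanov's theorem and the theory of strong solutions both ask for a drift of H\"older exponent larger than $1-1/(2H)$ \cite{no,cg,gg}. For rougher drifts, weak existence is proved in \cite{blm,bug}. Uniqueness in law is studied in \cite{bm} for $H\le1/2$ and in the recent preprints \cite{p1,p2} for $H>1/2$. We know of no $T_2$ inequality for \eqref{eq} with $H>1/2$ and a general H\"older drift, let alone a measurable one.

In this paper we prove $T_2$ for every drift in the subcritical Ladyzhenskaya--Prodi--Serrin class, and we show that this range of exponents cannot be enlarged to any supercritical pair. The main step is to prove that the law of the solution depends on a shift of the noise in a Lipschitz way, for $W_2$ and the uniform metric, with a constant that involves no derivative of the singular part of $b$. We extract from the fBm an independent hierarchical component and argue by induction on its scales. At each scale, the error produced by the drift is absorbed by a later Gaussian variable. Absorbing an error into the noise is also the idea behind generalized couplings \cite{ks,bm}. Here we in addition rearrange the earlier noise in a non-adapted way, and this is what gives a Lipschitz bound rather than a H\"older one.

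Section \ref{main} states the results and Section \ref{appl} draws some consequences. Section \ref{hier} contains the induction. The transportation inequalities are proved in Section \ref{proofs} and the counterexamples are built in Section \ref{sharp}. Two auxiliary lemmas are proved in the Appendix.

\section{Main results}\label{main}

Let $W$ be an $m$-dimensional Brownian motion for a filtration $(\mathcal F_t)$, and let $B^H_t=\int_0^tK_H(t,s)\dd W_s$, where
\[
K_H(t,s)=c_Hs^{1/2-H}\int_s^t(v-s)^{H-3/2}v^{H-1/2}\dd v .
\]
The processes $W$ and $B^H$ generate the same filtration \cite{n}. A \emph{weak solution} of \eqref{eq} is a continuous adapted process on such a space for which $\int_0^T|b(s,X_s)|\dd s<\infty$ and \eqref{eq} holds almost surely. The space $C(0,T;\R^d)$ carries the uniform metric $d_\infty$, and $L^qL^p$ stands for $L^q(0,T;L^p(\R^d))$. Our assumptions are the following.
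\begin{enumerate}
\item[H1(a)] $b=b_1+b_2$ with $b_1,b_2$ Borel. The field $b_1(t,\cdot)$ is $L$-Lipschitz for all $t$, and $b_1(\cdot,0)$ is bounded. The field $b_2$ belongs to $L^qL^p$, where $p,q\in[1,\infty]$ and
\[
\kappa:=1-H-\frac1q-\frac{Hd}p>0 .
\]
\item[H1(b)] $\sigma:[0,T]\to\R^{d\times m}$ is H\"older continuous of order $\beta>\max(1-H,H-1/2)$, and $\sigma\sigma^*\ge\sigma_1^2I_d$ for some $\sigma_1>0$.
\end{enumerate}
The choice $p=q=\infty$ covers all bounded measurable drifts, for every $H\in(1/2,1)$. We fix $\gamma\in(0,\kappa)$. By \emph{the data} we mean $H,d,m,p,q,\gamma,\beta,\sigma_1$, together with upper bounds for $T$, $L$, $\|b_2\|_{L^qL^p}$ and the H\"older norm of $\sigma$. We write $\|\sigma\|_\infty$ for the supremum over $[0,T]$ of the operator norm.

\begin{theo}\label{th1}
Under \textup{(H1)}, equation \eqref{eq} has a weak solution and its law $\PP_x$ is unique. There is a constant $K$, depending only on the data, such that
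\[
\PP_x\in T_2\bigl((1+KT^\gamma)\|\sigma\|_\infty^2T^{2H}\bigr)\quad\text{on }(C(0,T;\R^d),d_\infty).
\]
\end{theo}

Existence and uniqueness are included so that $\PP_x$ is well defined; our object is the inequality. It implies $T_1$, and also $T_2$ for the $L^2$ metric. Compared with Theorems 1 and 3 of \cite{s}, the regularity of the drift has been traded for the nondegeneracy of $\sigma$. The condition $\beta>H-1/2$ adds nothing to the one in \cite{s} unless $H>3/4$.

Next, let $d=m=1$ and consider
\begin{equation}\label{eq1}
X_t=x+\int_0^tb(s,X_s)\dd s+\int_0^t\sigma(X_s)\dd B^H_s .
\end{equation}
Solutions are required to have finite $k$-variation for some $k<2$, so that the last term is a Young integral. We assume:
\begin{enumerate}
\item[(H2)] $b\in L^qL^p$ with $\kappa>0$, and $\sigma$ is Lipschitz with $0<\sigma_1\le\sigma\le\sigma_2$.
\end{enumerate}

\begin{theo}\label{th2}
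Under \textup{(H2)}, equation \eqref{eq1} has a weak solution, unique in law. This law satisfies $T_2((1+KT^\gamma)\sigma_2^2T^{2H})$ for $d_\infty$, where $K$ depends only on $H,p,q,\gamma,\sigma_1$ and upper bounds for $T$ and $\|b\|_{L^qL^p}$.
\end{theo}

Thus, in Theorem 2 of \cite{s}, $T_1$ can be replaced by $T_2$, the restriction on $T$ can be removed, and $b$ need not be continuous. The last theorem shows that the condition $\kappa>0$ is the right one.

\begin{theo}\label{th3}
Let $m=d$, $\sigma=I_d$, $x=0$ and $p,q\in[1,\infty]$. Assume that \textup{(i)} $\kappa<0$, or \textup{(ii)} $\kappa=0$ and $p=\infty$. Then there is $b\in L^qL^p$ for which \eqref{eq} has a unique strong solution whose law satisfies $T_1$, but does not satisfy $T_2(C)$ for any $C$.
\end{theo}

In particular, $T_2$ holds for all drifts in $L^qL^\infty$ if and only if $q>1/(1-H)$. We do not settle the case $\kappa=0$, $p<\infty$. Nor do we address the large-time constants obtained in \cite{s} for contractive drifts.

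\section{Concentration and small-time asymptotics}\label{appl}

Let $C$ be the constant of Theorem \ref{th1} or \ref{th2}, and let $X^1,\dots,X^n$ be independent solutions. The inequality $T_2$ tensorizes \cite{tala,goz}. Hence, if $F$ is $1$-Lipschitz for the $\ell^2$ sum of $n$ uniform distances,
\[
\PP\bigl(F(X^1,\dots,X^n)-\E F(X^1,\dots,X^n)>y\bigr)\le e^{-y^2/(2C)},\qquad y>0,
\]
whatever the value of $n$. For $n=1$ this extends the small-time Hoeffding-type bounds of \cite{s} to singular drifts.

By linearization \cite{ov,bgl}, $\PP_x\in T_2(C)$ also gives the Poincar\'e inequality
\begin{equation}\label{poinc}
\Var\psi(X_t)\le C\,\E|\nabla\psi(X_t)|^2
\end{equation}
for smooth $\psi$ with bounded first and second derivatives. By Lemma \ref{krylov} below, $X_T-\int_0^T\sigma\dd B^H$ is within $O(T^{H+\kappa})$ of a constant in $L^2$. Applying \eqref{poinc} to linear functions, we see that any admissible constant for \eqref{eq} is at least $(1-o(1))\|\sigma\|_\infty^2T^{2H}$ as $T\to0$. So the leading term in Theorem \ref{th1} is exact.

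\section{Differential equations driven by a hierarchical noise}\label{hier}

We assume (H1) until the end of Section \ref{proofs}. Set
\begin{equation}\label{Z}
Z_t=\int_0^t\sigma\dd B^H=\int_0^t\Bigl(\int_s^t\sigma(v)\partial_vK_H(v,s)\dd v\Bigr)\dd W_s,\qquad Z^s_t=Z_t-\E[Z_t|\mathcal F_s].
\end{equation}
The continuous Gaussian process $Z^s$ vanishes on $[0,s]$ and is independent of $\mathcal F_s$.

\subsection{The noise}

Let $M$ be an integer such that $\delta:=M^{1/2-H}\le1/2$, and let $c>0$. An interval $I=(s,t]$ has $M$ \emph{children} $I_k=(t_{k-1},t_k]$, where $t_k=s+k|I|/M$. The \emph{ramp} $S_I$ is the continuous function that equals $0$ before $I$, equals $1$ after $I$, and is affine on $I$. With $a_I=c|I|^H$, define recursively
\begin{equation}\label{Y}
Y^I=a_I\Bigl(\frac1M\sum_{k<M}\xi_kS_{I_k}+\eta S_{I_M}\Bigr)+\sum_{k=1}^MY^{I_k}.
\end{equation}
Here $\xi_1,\dots,\xi_{M-1},\eta$, and the analogous vectors attached to the descendants of $I$, are independent standard Gaussian vectors in $\R^d$. We call them the \emph{coefficients} of $Y^I$. By Doob's inequality the uniform norm of the $n$th generation is $O(\delta^na_I)$ in $L^2$, so the series converges. The sum $V_I$ of the squared amplitudes of all the ramps satisfies
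\begin{equation}\label{V}
V_I=a_I^2\,\frac{1+(M-1)M^{-2}}{1-\delta^2}\le(1+3\delta^2)a_I^2\le2a_I^2 .
\end{equation}
Thus the total increment $Y^I_t$ comes almost entirely from the single ramp $a_I\eta S_{I_M}$, which acts last. This is where $H>1/2$ is used. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{domin}
There is $c>0$, depending only on $M$ and the data, such that for every $I=(s,t]\subset(0,T]$ the process $Z^s$ has the law of $Y^I+R$, where $R$ is a continuous Gaussian process independent of the coefficients of $Y^I$.
\end{lemma}

We keep this value of $c$. Norms $\|\cdot\|_k$ of random variables are taken in $L^k(\Omega)$.

\begin{lemma}\label{krylov}
Let $U$ be either $Z$, with the filtration $(\mathcal F_v)$, or $Y^I$, with the filtration generated at time $v$ by the coefficients of the ramps starting before $v$. Let $w$ be a bounded Borel path on $I=(s,t]$, measurable at time $s$. Let $X$ be an adapted solution of $X_v=w_v+U_v+\int_s^vb(v',X_{v'})\dd v'$ on $I$, the integral being absolutely convergent.

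There is $\tau_1>0$, depending only on $M$ and the data, such that the following holds if $|I|\le\tau_1$. For $k\ge1$, any exponents with $\tilde\kappa:=1-H-1/\tilde q-Hd/\tilde p>0$, and any Borel $g$,
\begin{equation}\label{kr}
\Bigl\|\int_I|g(v,X_v)|\dd v\Bigr\|_k\le C\|g\|_{L^{\tilde q}L^{\tilde p}}|I|^{H+\tilde\kappa}.
\end{equation}
If moreover $w$ is deterministic, and $U=Y^I$ or $s=0$, then $\Phi=\int_Ib(v,X_v)\dd v$ satisfies
\begin{equation}\label{fluct}
\|\Phi-\E\Phi\|_k\le C|I|^{H+\kappa}.
\end{equation}
The constant $C$ depends only on $k,\tilde p,\tilde q,M$ and the data.
\end{lemma}

We also use a classical form of Pisier's inequality \cite{pis}. Let $r\ge2$, and let $G\in L^r$ be a centered function of finitely or countably many independent standard Gaussian variables. Then there is an $\ell^2$-valued function $\alpha$ of these variables such that
\begin{equation}\label{pis}
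\E[G\Psi]=\E[\alpha\cdot\nabla\Psi]\quad\text{for all }\Psi\in\mathbb D^{1,2},\qquad\|\alpha\|_r\le\tfrac\pi2\|G\|_r .
\end{equation}
Indeed, take $\alpha=\int_0^\infty\nabla P_\theta G\dd\theta$, where $P_\theta$ is the Ornstein--Uhlenbeck semigroup, and use the bound $|\nabla P_\theta G|\le(e^{2\theta}-1)^{-1/2}(P_\theta G^2)^{1/2}$.

\subsection{Integration by parts}

We call $b$ \emph{regular} if, in addition to (H1), $b(t,\cdot)$ is $C^1$, and $\nabla b$ and $b(\cdot,0)$ are bounded. Let $b$ be regular. Given a bounded Borel path $w$ on $I=(s,t]$, called the \emph{input}, let $X$ solve
\[
X_v=w_v+Y^I_v+\int_s^vb(v',X_{v'})\dd v',\qquad v\in I .
\]
A \emph{test function} is $f(X)=\varphi(X_{v_1},\dots,X_{v_n})$, where $\varphi$ is $C^1$ with a gradient of polynomial growth. We write $F=f(X)$ and distinguish two derivatives, both defined path by path. The first,
\[
\nabla_uf=\sum_i\partial_i\varphi\cdot u(v_i),
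\]
corresponds to a displacement $u$ of the solution. The second, $D_hF$, is the derivative of $F$ when the input is moved in the direction $h$. They are related by
\begin{equation}\label{lin}
D_hF=\nabla_{\tilde h}f,\qquad\tilde h(v)=h(v)+\int_s^v\nabla b(v',X_{v'})\tilde h(v')\dd v'.
\end{equation}
The size of $\tilde h$ depends on $\nabla b$. In expectation, however, $\tilde h$ can be replaced by a much better displacement. Fix $r\ge2$ with $r>1/\gamma$, and put $\|u\|_{r,\infty}=\|\sup_I|u|\|_r$ for a random path $u$.

\begin{prop}\label{core}
There are $M$, $A$ and $\tau_0>0$, depending only on the data, such that the following holds for every regular $b$, every $I=(s,t]\subset(0,T]$ with $|I|\le\tau_0$, and every input $w$.
\begin{enumerate}
\item[\textup{(R)}] For every affine $h:I\to\R^d$ there is a random path $u$ such that $\E D_hF=\E\nabla_{h+u}f$ for all test functions, and
\[
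\|u(t)\|_r\le|I|^\gamma\sup_I|h|,\qquad\|u\|_{r,\infty}\le A|I|^\gamma\sup_I|h| .
\]
\item[\textup{(D)}] For every centered function $G\in L^r$ of the coefficients of $Y^I$ there is a random path $z$ such that $\E[GF]=\E\nabla_zf$ for all test functions, and $\|z\|_{r,\infty}\le3a_I\|G\|_r$.
\end{enumerate}
\end{prop}

The paths $u$ and $z$ are functions of the coefficients and do not depend on $f$. They are given below by explicit Gaussian integrals, linear in $h$ and $G$. They are therefore jointly measurable in any additional parameters, and the statement can be used conditionally.

\begin{proof}
Fix an integer $N\ge1/(H-1/2)$, so that $\delta^NM\le1$. In this proof $C$ depends only on $H,d,r,N$, whereas $C_M$ may also depend on $M$ and the data. We choose $M$ large, then $A\ge1$, and finally $\tau_0\le\tau_1$ small. By \eqref{fluct} we may assume that, on every interval of length at most $\tau_0$,
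\begin{equation}\label{small}
\|\Phi-\E\Phi\|_{4N}\le C_M|I|^\kappa a_I\le\delta a_I .
\end{equation}

\emph{Very short intervals.} Suppose that $e^{\|\nabla b\|_\infty|I|}-1\le\min(|I|^\gamma,1/4)$. Then (R) holds with $u=\tilde h-h$, by \eqref{lin}. For (D), apply \eqref{pis} to all the coefficients. This gives $\E[GF]=\E D_hF$ with $\sup|h|\le V_I^{1/2}|\alpha|$. We take $z=\tilde h$, which works because $\frac54\cdot\sqrt2\cdot\frac\pi2<3$.

It is now enough to prove (R) and (D) on $I$, assuming that they hold on its children. Put
\[
\eps=|I_1|^\gamma=M^{-\gamma}|I|^\gamma,\qquad\chi_k=\1_{(t_k,t]}.
\]
Since $\tau_0$ is chosen last, $C_MA\eps$ is as small as we wish. Let $\G_k$ be generated by $\xi=(\xi_1,\dots,\xi_{M-1})$, $\eta$, and the coefficients of $Y^{I_1},\dots,Y^{I_k}$.

Freeze all the coefficients except those of $Y^{I_k}$. On $I_k$, the process $X$ solves the equation of that child, with a $\G_{k-1}$-measurable input $w^k$. After $t_k$, it feels what happened on $I_k$ only through the constant $X_{t_k}-w^k_{t_k}$, which is added to the later input. So $F$ is a test function for the child, and the induction hypothesis gives two rules.
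\begin{enumerate}
\item[(R$_k$)] If $h$ is $\G_{k-1}$-measurable, affine on $I_k$ and zero elsewhere, then
\[
\E D_hF=\E[\nabla_{h+u}f+D_{u(t_k)\chi_k}F],
\]
with $\|u(t_k)\|_r\le\eps\|h\|_{r,\infty}$ and $\|u\|_{r,\infty}\le A\eps\|h\|_{r,\infty}$.
\item[(D$_k$)] If $G$ is $\G_k$-measurable and $\E[G|\G_{k-1}]=0$, then
\[
\E[GF]=\E[\nabla_zf+D_{z(t_k)\chi_k}F],
\]
with $\|z\|_{r,\infty}\le3a_{I_k}\|G\|_r$.
\end{enumerate}
In both rules the new path is $\G_k$-measurable and supported in $I_k$, and the identity also holds given $\G_{k-1}$.

\emph{Step 1: sweeping through the children.} Let $h$ be affine and $\G_{k-1}$-measurable on each $I_k$. Start from $j_0=0$. For $k=1,2,\dots$, apply (R$_k$) to $(h+j_{k-1})\1_{I_k}$, call the resulting path $u_k$, and set $j_k=j_{k-1}+u_k(t_k)$. Let $u=j_{k-1}+u_k$ on $I_k$. After $k$ operations,
\begin{equation}\label{sweep}
\E D_hF=\E\bigl[\nabla_{(h+u)\1_{(s,t_k]}}f+D_{(h+j_k)\chi_k}F\bigr],
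\end{equation}
and the last term is absent for $k=M$. As $2M\eps\le1$, induction on $k$ gives
\begin{equation}\label{sweepb}
\|j_k\|_r\le2k\eps\|h\|_{r,\infty},\qquad\|u\|_{r,\infty}\le(2M+2M^{1/r}A)\,\eps\,\|h\|_{r,\infty}.
\end{equation}
The endpoint error $j_M$ is of order $M\eps$, while (R) allows only $M^\gamma\eps$. Steps 4 to 6 will reduce it.

\emph{Step 2: variables that are centered given $\eta$.} Let $\E[G|\eta]=0$. We claim that there is $z$ with
\begin{equation}\label{D0}
\E[GF]=\E\nabla_zf,\qquad\|z\|_{r,\infty}\le C\delta a_I\|G\|_r .
\end{equation}
Write $G=G_0+\dots+G_M$, where $G_0=\E[G|\G_0]$ and the other terms are the martingale differences for $(\G_k)$. Each term has norm at most $2\|G\|_r$. By \eqref{pis} in the variable $\xi$, for fixed $\eta$,
\[
\E[G_0F]=\E D_{h_0}F,\qquad h_0=\frac{a_I}M\sum_{k<M}\alpha_kS_{I_k},\qquad\sup|h_0|\le a_IM^{-1/2}|\alpha|\le\delta a_I|\alpha| .
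\]
Apply (D$_k$) to $G_k$, call the resulting path $z_k$, and put $y_k=z_k(t_k)$. Then
\[
\E[GF]=\E[\nabla_{\sum z_k}f+D_hF],\qquad h=h_0+\sum_ky_k\chi_k .
\]
Note that $\sqrt M\,a_{I_k}=\delta a_I$. The $z_k$ have disjoint supports, so $\|\sum z_k\|_{r,\infty}\le6\delta a_I\|G\|_r$.

To bound $h$, write $\E_k=\E[\,\cdot\,|\G_k]$. By the Burkholder--Davis--Gundy inequality, the martingale with increments $y_k-\E_{k-1}y_k$ has a maximum of $L^r$ norm at most $C\delta a_I\|G\|_r$. Testing (D$_k$) on the coordinates of $X_{t_k}$ gives $\E_{k-1}y_k=\E_{k-1}[G_kX_{t_k}]$. By \eqref{V} and \eqref{small}, the conditional standard deviation of $X_{t_k}$ is at most $Ca_{I_k}$. Hence
\[
\sum_k|\E_{k-1}y_k|\le C\delta a_I\Bigl(\sum_k\E_{k-1}G_k^2\Bigr)^{1/2}.
\]
Since $r\ge2$, the conditional square function on the right has $L^r$ norm at most $C\|G\|_r$ \cite{bur}. Thus $\|h\|_{r,\infty}\le C\delta a_I\|G\|_r$, and Step 1 applied to $h$ proves \eqref{D0}.

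We record a variant. Let $\omega$ denote the family made of $\xi$ and the coefficients of the first $M-1$ children. If $G$ is a centered function of $\omega$, stop the sweep at $k=M-1$. Before $t_{M-1}$ nothing depends on $\eta$, so we obtain
\begin{equation}\label{D1}
\E[GF\,|\,\eta]=\E[\nabla_zf+D_{y\1_{I_M}}F\,|\,\eta],\qquad\|z\|_{r,\infty}+\|y\|_r\le C\delta a_I\|G\|_r ,
\end{equation}
where $z$ and $y$ are functions of $\omega$, and $z$ vanishes on $I_M$.

\emph{Step 3: proof of \textup{(D)}.} For $M$ large, \eqref{D0} represents $G-\E[G|\eta]$ by a path of norm at most $a_I\|G\|_r$. For $\E[G|\eta]$, use \eqref{pis} in the variable $\eta$, and then (R$_M$) with $h=a_I\alpha S_{I_M}$. The resulting path has norm at most $\frac\pi2(1+A\eps)a_I\|G\|_r\le2a_I\|G\|_r$.

\emph{Step 4: absorbing the error into $\eta$.} Let $h$ be affine with $\sup|h|\le1$. Write $h=h'+h''$, where
\[
h'=h(s+)(1-S_{I_1}),\qquad h''=\sum_{k=1}^Mc_kS_{I_k},\qquad|c_k|\le1,\quad\sup|h''|\le1 .
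\]
Step 1 gives $\E D_{h'}F=\E\nabla_{h'+u'}f$. As $h'$ is supported in $I_1$, we have
\begin{equation}\label{uprime}
\|u'(t)\|_r\le(1+\eps)^{M-1}\eps\le2\eps,\qquad\|u'\|_{r,\infty}\le(2M+2M^{1/r}A)\eps .
\end{equation}
For $h''$, use \eqref{sweep} with $k=M-1$. The error $j=j_{M-1}$ is a function of $\omega$, and $\|j\|_r\le2M\eps$. We now transform the term $\E D_{j\1_{I_M}}F$.

Let $\Pi=\sum_\nu\Pi_\nu(\omega)\eta^\nu$ be an $\R^d$-valued polynomial in $\eta$ of degree $n<N$, and set $[\Pi]=\sum_\nu\|\Pi_\nu\|_r$. We claim that
\begin{equation}\label{iter}
\E D_{\Pi\1_{I_M}}F=a_I^{-1}\E[Q(\eta)F]+\E D_{\Pi'\1_{I_M}}F+\E\nabla_\pi f .
\end{equation}
Here $Q$ is a deterministic real polynomial with $\E Q(\eta)=0$, and $\Pi'$ is of the same type as $\Pi$. Both have degree at most $n+1$, and
\[
[\Pi']\le C\delta[\Pi],\qquad\|\pi\|_{r,\infty}\le C[\Pi],\qquad\|\pi(t)\|_r\le C\eps[\Pi].
\]
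To prove this, split $\1_{I_M}=(1-S_{I_M})\1_{I_M}+S_{I_M}$. The first piece is handled by (R$_M$). It vanishes at $t$, so it produces a path that obeys the two bounds required of $\pi$. For the second piece, Gaussian integration by parts in $\eta$ gives
\[
\E D_{\Pi S_{I_M}}F=a_I^{-1}\E[(\eta\cdot\Pi-\operatorname{div}_\eta\Pi)F]=a_I^{-1}\sum_\nu\E[G_\nu(\omega)\eta^\nu F],\qquad\sum_\nu\|G_\nu\|_r\le C[\Pi].
\]
Let $Q(\eta)=\sum_\nu\E[G_\nu]\eta^\nu$, which is centered. Apply \eqref{D1} to each $G_\nu-\E G_\nu$, and call the results $z_\nu,y_\nu$. Put $\Pi'=a_I^{-1}\sum_\nu y_\nu\eta^\nu$, and add to $\pi$ the path $a_I^{-1}\sum_\nu z_\nu\eta^\nu$, which vanishes at $t$. This proves \eqref{iter}.

Use \eqref{iter} $N$ times, starting from $\Pi=j$. The last polynomial $\Pi^*$ satisfies $\|\Pi^*\|_r\le C\delta^NM\eps\le C\eps$. The paths $\pi$ add up to a path of norm at most $CM\eps$, whose value at $t$ has norm at most $CM\eps^2\le\eps$. Finally, apply (R$_M$) to $(h''+\Pi^*)\1_{I_M}$. Collecting terms, we get
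\begin{equation}\label{rep}
\E D_{h''}F=\E\nabla_{h''+u''}f+a_I^{-1}\E[Q(\eta)F],
\end{equation}
where $Q$ is now a centered deterministic polynomial of degree at most $N$, and
\begin{equation}\label{usecond}
\|u''(t)\|_r\le C\eps,\qquad\|u''\|_{r,\infty}\le(4M^{1/r}A+CM)\eps .
\end{equation}

\emph{Step 5: the polynomial $Q$ is small.} Let $|Q|=\|Q(\eta)\|_2$; all norms are equivalent on polynomials of degree at most $N$. Set
\[
\zeta=a_I^{-1}(X_t-\E X_t)=\zeta_0+a_I^{-1}(\Phi-\E\Phi),\qquad\zeta_0=a_I^{-1}Y^I_t .
\]
The path $h''$ is a shift of $(\xi,\eta)$. Therefore $\E D_{h''}F=a_I^{-1}\E[\Theta F]$, where $\Theta=M\sum_{k<M}c_k\cdot\xi_k+c_M\cdot\eta$. Now test \eqref{rep} on $F=Q(\zeta)$, treating $\E X_t$ as a fixed constant. We obtain
\[
\E[Q(\eta)Q(\zeta)]=\bigl\{\E[\Theta Q(\zeta)]-\E\nabla Q(\zeta)\cdot h''(t)\bigr\}-\E[\nabla Q(\zeta)\cdot u''(t)].
\]
If $\zeta$ is replaced by $\zeta_0$, the expression in braces vanishes, by Gaussian integration by parts. By \eqref{small} it is thus at most $C_M|I|^\kappa|Q|$ in absolute value, and this is at most $\eps|Q|$ because $\gamma<\kappa$. The last term is bounded by $C\eps|Q|$, by \eqref{usecond}.

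On the other hand, \eqref{V} and \eqref{small} give $\|\zeta-\eta\|_{4N}\le C\delta$. So the left-hand side is at least $(1-C\delta)|Q|^2\ge|Q|^2/2$ for $M$ large. It follows that $\|Q(\eta)\|_r\le C|Q|\le C\eps$.

\emph{Step 6: proof of \textup{(R)}.} By (D), which was proved in Step 3, $a_I^{-1}\E[Q(\eta)F]=\E\nabla_zf$ with $\|z\|_{r,\infty}\le C\eps$. Thus $\E D_hF=\E\nabla_{h+u}f$ with $u=u'+u''+z$. By \eqref{uprime} and \eqref{usecond}, there is $C_1\ge1$, independent of $M$ and $A$, such that
\[
\|u(t)\|_r\le C_1M^{-\gamma}|I|^\gamma,\qquad\|u\|_{r,\infty}\le(6M^{1/r}A+C_1M)M^{-\gamma}|I|^\gamma .
\]
Take $M$ so large that, in addition to the earlier requirements, $M^\gamma\ge\max(C_1,12M^{1/r})$. This is possible because $\gamma>1/r$. With $A=2C_1M$, the bounds in (R) follow.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Perturbations of a regular drift}

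Let $b$ be regular, and let $\mathcal X(w)$ be the solution of $X_t=w_t+\int_0^tb(v,X_v)\dd v$ on $[0,T]$. For a test function, set $|\nabla f|_*=\sum_i|\partial_i\varphi|$. This is the norm of the gradient that is dual to the uniform norm.

\begin{lemma}\label{jump}
There is $\Lambda\le1+KT^\gamma$, with $K$ depending only on the data, such that the following holds. For every $s<T$, $y\in\R^d$ and continuous $w$, and for $X=\mathcal X(w+Z^s)$,
\[
|\E D_{y\1_{(s,T]}}F|\le\Lambda|y|\,(\E|\nabla f|_*^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{domin}, replace $Z^s$ with $Y^{(s,T]}+R$. Consider the first generation of intervals whose length $\ell$ is at most $\tau_0$, and let $n$ be their number. Condition on $R$ and on the coefficients of the earlier generations. Then sweep through the $n$ intervals as in Step 1, using (R). This gives $\E D_{y\1_{(s,T]}}F=\E\nabla_{(y+u)\1_{(s,T]}}f$, where
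\[
\|u\|_{r,\infty}\le|y|\sum_{k=1}^nA\ell^\gamma(1+\ell^\gamma)^{k-1}.
\]
If $T\le\tau_0$, then $n=1$ and the sum is at most $AT^\gamma$. Otherwise $n\le MT/\tau_0$, and the sum is bounded in terms of the data. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{prop}\label{pert}
Let $\alpha$ be progressively measurable, with $\E\int_0^T|\alpha_s|\dd s<\infty$. Let $X=\mathcal X(x+Z)$ and $\tilde X=\mathcal X(x+Z+\int_0^\cdot\alpha)$. For every test function with $|\nabla f|_*\le1$,
\begin{equation}\label{w1}
|\E f(\tilde X)-\E f(X)|\le\Lambda\,\E\int_0^T|\alpha_s|\dd s .
\end{equation}
Moreover, for the metric $d_\infty$,
\begin{equation}\label{w2}
W_2(\operatorname{law}\tilde X,\operatorname{law}X)\le\Lambda\int_0^T\|\alpha_s\|_2\dd s .
\end{equation}
\end{prop}

\begin{proof}
Let $X^s=\mathcal X(x+Z+\int_0^{\cdot\wedge s}\alpha)$, so that $X^0=X$ and $X^T=\tilde X$. The map $s\mapsto f(X^s)$ is absolutely continuous. Its derivative is $D_{\alpha_s\1_{(s,T]}}F$, evaluated at the input of $X^s$. That input is the sum of $Z^s$ and an $\mathcal F_s$-measurable path. Applying Lemma \ref{jump} conditionally on $\mathcal F_s$, we get, for almost every $s$ and for $f$ with bounded gradient,
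\begin{equation}\label{der}
\Bigl|\frac{\mathrm d}{\mathrm ds}\E f(X^s)\Bigr|\le\Lambda\,\E\Bigl[|\alpha_s|\,\E\bigl[|\nabla f(X^s)|_*^2\,\big|\,\mathcal F_s\bigr]^{1/2}\Bigr].
\end{equation}
This proves \eqref{w1}.

For \eqref{w2} we follow Kuwada's duality argument \cite{kuw}. We may assume that $a=\int_0^T\|\alpha_s\|_2\dd s$ is positive and finite. Fix $n$ times, and equip $(\R^d)^n$ with the norm $\|y\|=\max_i|y_i|$. For $g$ bounded and Lipschitz, let
\[
g_\theta(y)=\inf_z\{g(z)+\|y-z\|^2/(2\theta)\},\qquad g_0=g .
\]
This function is Lipschitz in $(\theta,y)$ and solves $\partial_\theta g_\theta+\frac12|\nabla g_\theta|_*^2=0$ almost everywhere. By convexity, mollification yields smooth functions $f_\theta$, uniformly close to $g_\theta$, with $\partial_\theta f_\theta+\frac12|\nabla f_\theta|_*^2\le0$ everywhere.

Put $\theta(s)=a^{-1}\int_0^s\|\alpha_v\|_2\dd v$ and $e_s=\E|\nabla f_{\theta(s)}(X^s)|_*^2$. By \eqref{der},
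\[
\frac{\mathrm d}{\mathrm ds}\E f_{\theta(s)}(X^s)\le\|\alpha_s\|_2\Bigl(-\frac{e_s}{2a}+\Lambda\sqrt{e_s}\Bigr)\le\frac{\Lambda^2a}2\|\alpha_s\|_2 .
\]
Hence $\E g_1(\tilde X)-\E g(X)\le\Lambda^2a^2/2$. By Kantorovich duality, \eqref{w2} holds for the marginals at the chosen times, and so for the piecewise linear interpolations. We refine the grid and use the lower semicontinuity of $W_2$.
\end{proof}

\subsection{The inequality $T_2$}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Regular drifts.} Let $X=\mathcal X(x+Z)$ on the Wiener space. Given $\nu$ with $\mathbf H(\nu|\PP_x)<\infty$, set $\mathbb Q=\frac{\mathrm d\nu}{\mathrm d\PP_x}(X)\,\PP$. As in \cite{fo,dgw,s}, there is a predictable process $\rho$ such that $\tilde W=W-\int_0^\cdot\rho$ is a $\mathbb Q$-Brownian motion and
\[
\E_{\mathbb Q}\int_0^T|\rho_s|^2\dd s=2\mathbf H(\nu|\PP_x).
\]
By \eqref{Z}, $Z=\tilde Z+\int_0^\cdot\alpha$, where $\tilde Z$ is built from $\tilde W$ and
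\[
\alpha_t=\sigma(t)\int_0^t\partial_tK_H(t,s)\rho_s\dd s .
\]
Under $\mathbb Q$, the process $X$ has law $\nu$ and $\mathcal X(x+\tilde Z)$ has law $\PP_x$. Recall that $\partial_tK_H\ge0$ and $\int_0^TK_H(T,s)^2\dd s=T^{2H}$. Applying \eqref{w2} under $\mathbb Q$, we find
\[
W_2(\nu,\PP_x)\le\Lambda\|\sigma\|_\infty\int_0^TK_H(T,s)\|\rho_s\|_{L^2(\mathbb Q)}\dd s\le\Lambda\|\sigma\|_\infty T^H\sqrt{2\mathbf H(\nu|\PP_x)} .
\]
This is the announced inequality, after a change of $K$.

\emph{Approximation.} For general $b$, let $\varrho_n$ be a smooth mollifier in space, supported in the ball of radius $1/n$. Set $b^n=b^n_1+b^n_2$, where
\[
b_1^n=b_1*\varrho_n,\qquad b_2^n=\1_{\{\|b_2(t,\cdot)\|_{L^p}\le n\}}\,b_2*\varrho_n .
\]
These drifts are regular and have the same data as $b$. Let $X^n$ be the corresponding solutions. Choose finite $\tilde p\le p$ and $\tilde q\le q$ with $\tilde\kappa>0$, taking $\tilde p=p$ if $p<\infty$. Then $|b_1^n-b_1|\le L/n$, and $b_2^n\to b_2$ in $L^{\tilde q}L^{\tilde p}$. If $p=\infty$, the latter convergence is only local in space.

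\emph{Existence.} By \eqref{kr} and Gronwall's lemma, $\|X^n_t-X^n_s\|_k\le C_k|t-s|^H$ uniformly in $n$. So the laws of $(X^n,Z,W)$ are tight. By Skorokhod's theorem, we may assume that a subsequence converges almost surely to some $(X,Z,W)$. In the limit, $W$ is a Brownian motion for the filtration of $(X,W)$, and \eqref{Z} still holds. The bound
\[
\E\int_0^T|g(t,X^n_t)|\dd t\le C\|g\|_{L^{\tilde q}L^{\tilde p}}
\]
passes to $X$, first for continuous compactly supported $g$ and then for Borel $g$. Localize in a large ball, and approximate $b_2$ there by continuous functions in $L^{\tilde q}L^{\tilde p}$. This shows that $\int_0^tb^n(s,X^n_s)\dd s\to\int_0^tb(s,X_s)\dd s$ in probability. Thus $X$ is a weak solution.

\emph{Uniqueness and conclusion.} Any weak solution $X$ solves the equation with drift $b^n$, perturbed by $\alpha^n_t=(b-b^n)(t,X_t)$. By \eqref{kr}, $\E\int_0^T|\alpha^n_t|\dd t\to0$. (If $p=\infty$, the contribution from outside a ball is at most $2\|b_2\|_{L^1L^\infty}$ times the probability of leaving that ball.) By \eqref{w1}, the finite-dimensional laws of $X$ are the limits of those of $X^n$. Hence $\PP_x$ is unique, and it is the weak limit of the laws of $X^n$. These laws satisfy $T_2$ with the same constant, and $T_2(C)$ is stable under weak convergence \cite[Lemma 2.2]{dgw}.
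\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
As in \cite{s}, we use the Lamperti transform $\Gamma(y)=\int_0^y\mathrm dz/\sigma(z)$. Both $\Gamma$ and $\Gamma^{-1}$ have Lipschitz derivatives. By the chain rule for Young integrals, $X$ solves \eqref{eq1} if and only if $\Gamma(X)$ solves \eqref{eq} from $\Gamma(x)$, with noise $B^H$ and drift $(b/\sigma)(t,\Gamma^{-1}(y))$. The $L^qL^p$ norm of this drift is at most $\sigma_1^{-1-1/p}\|b\|_{L^qL^p}$, so Theorem \ref{th1} applies. Composition with $\Gamma^{-1}$ is $\sigma_2$-Lipschitz for $d_\infty$, and therefore multiplies the constant by at most $\sigma_2^2$ \cite[Lemma 2.1]{dgw}.
\end{proof}

\section{Sharpness of the condition on the drift}\label{sharp}

We now prove Theorem \ref{th3}. In both cases, $b$ is a sum of pieces that are smooth in space, have bounded derivatives, and are supported in successive time intervals. We also arrange that $\int_0^T\sup_y|b(t,y)|\dd t\le1$. The solution is then strong and unique, and $|X-B^H|\le1$. It has a Gaussian tail, so its law satisfies $T_1$ \cite[Theorem 2.3]{dgw}. It remains to contradict \eqref{poinc}.

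We use the following observation. Suppose that $b$ is regular up to time $s'$ and vanishes on $I=(s',s]$. By Lemma \ref{domin}, we can write $B^H=B'+a_I\eta S_{I_M}$ with $\eta$ independent of $B'$. Both $X_s-a_I\eta$ and the increments of $B^H$ after $s$ are functions of $B'$. So $X_s$ has a continuous positive density, and its conditional density given these increments is bounded by a constant.

\begin{proof}[Proof of Theorem \ref{th3}\textup{(i)}]
Suppose that finitely many pieces have been placed before time $s'<T$, and fix $s\in(s',T)$. It suffices to add a piece after $s$, as small as we wish in $L^qL^p$ and in $L^1L^\infty$, such that \eqref{poinc} requires an arbitrarily large constant at the end of that piece.

Let $\theta=1/(8d)$. Choose a smooth, compactly supported field $V$ with $V(y)=(|y|-1)y/|y|$ on the shell $||y|-1|\le2\theta$. On that shell, $\operatorname{div}V\ge1/2$. Fix $0<\epsilon<\min(1,-\kappa/(2H))$. For small $\varrho>0$, set
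\[
\tau=\varrho^{1/H+\epsilon},\qquad\lambda=\varrho^{-1/H-2\epsilon},\qquad b(t,y)=\lambda\varrho V(y/\varrho)\quad\text{for }t\in(s,s+\tau].
\]
The two norms of this piece are $O(\varrho^{-\kappa/H-2\epsilon})$ and $O(\varrho^{1-\epsilon})$, and both tend to $0$.

Let $E$ be the event that $|B^H_t-B^H_s|\le\varrho\theta/4$ on $(s,s+\tau]$. Its complement has probability at most $C\exp(-c\varrho^{-2H\epsilon})$. The path $y_t=(X_t-B^H_t+B^H_s)/\varrho$ satisfies $\dot y_t=\lambda V(X_t/\varrho)$. On $E$, the function $|y_t|$ is increasing whenever it equals $1+3\theta/2$, and decreasing whenever it equals $1-3\theta/2$. This has two consequences on $E$.

First, $|X_s|\le\varrho/2$ implies $|X_{s+\tau}|\le(1-\theta)\varrho$. For small $\varrho$, the latter event therefore has probability at least $c\varrho^d$.

Second, suppose that $X_{s+\tau}$ lies in $\Sigma=\{y:||y|-\varrho|\le\theta\varrho\}$. Then $||X_t|-\varrho|\le2\theta\varrho$ throughout $(s,s+\tau]$, so the flow $X_s\mapsto X_{s+\tau}$ has Jacobian at least $e^{\lambda\tau/2}$ at this starting point. Given the increments of $B^H$ after $s$, such starting points fill a volume at most $C\varrho^de^{-\lambda\tau/2}$. Since $\lambda\tau=\varrho^{-\epsilon}$, the observation gives
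\[
\PP(X_{s+\tau}\in\Sigma)\le C\exp(-c\varrho^{-\epsilon}).
\]
Take a smooth $\psi$, equal to $1$ on the ball enclosed by $\Sigma$ and to $0$ outside the outer sphere, with $|\nabla\psi|\le C/\varrho$. Then
\[
\Var\psi(X_{s+\tau})\ge c\varrho^d,\qquad\E|\nabla\psi(X_{s+\tau})|^2\le C\varrho^{-2}\exp(-c\varrho^{-\epsilon}).
\]
The ratio of these quantities tends to infinity as $\varrho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}\textup{(ii)}]
Here $q=1/(1-H)>2$. The drift will involve only the first coordinate, so we may take $d=1$. The construction imitates a Riesz product. Let $\epsilon_n=\epsilon_0n^{-1/2}$ with $\epsilon_0$ small, and let $s_1=T/2$ and $s_{n+1}=s_n+\tau_n$. Set
\[
b(t,y)=\epsilon_n\tau_n^{H-1}\sin(y/\tau_n^H)\quad\text{for }t\in(s_n,s_{n+1}],
\]
and $b=0$ at all other times. Then $\|b\|_{L^qL^\infty}^q=\sum\epsilon_n^q<\infty$. The $\tau_n$ are chosen one after the other, small enough that $\sum\tau_n\le T/2$ and $\sum\epsilon_n\tau_n^H\le1$.

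Fix $n$ and let $\tau=\tau_n\to0$. Put $B^\tau_v=\tau^{-H}(B^H_{s_n+\tau v}-B^H_{s_n})$ for $v\in[0,1]$. We claim that
\[
(X_{s_n},\ X_{s_n}/\tau^H\bmod2\pi,\ B^\tau)\ \longrightarrow\ (X_{s_n},U_0,\bar B)
\]
in law, where $U_0$ is uniform, $\bar B$ is an fBm, and the three limits are independent. Indeed, the covariances between $B^H$ and $B^\tau$ are $O(\tau^{1-H})$, so $B^\tau$ is asymptotically independent of $X_{s_n}$. Moreover, given the increments of $B^H$ after $T/2$, the variable $X_{s_n}$ has a density, because it is the image of $X_{T/2}$ under a diffeomorphism. The Riemann--Lebesgue lemma, applied conditionally, then proves the claim.

Let $U_v=U_0+\epsilon_n\int_0^v\sin U_{v'}\dd v'+\bar B_v$, which is the rescaled equation. Expanding in $\epsilon_n$, we get
\[
m_n:=\E\cos U_1=-\frac{\epsilon_n}2\int_0^1\E\cos(\bar B_1-\bar B_v)\dd v+O(\epsilon_n^2).
\]
The integral is positive, so $\sum m_n^2=\infty$.

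Given $\varphi_n\in C_c^\infty(0,1)$ with integral $1$, let $\varphi_{n+1}$ be the multiple of $\varphi_n(y)(1-m_n\cos(y/\tau^H))$ that has integral $1$. The normalizing factor tends to $1$ as $\tau\to0$. By the claim,
\[
\E\varphi_{n+1}(X_{s_{n+1}})^2\ \longrightarrow\ \E(1-m_n\cos U_1)^2\;\E\varphi_n(X_{s_n})^2\le(1-m_n^2)\,\E\varphi_n(X_{s_n})^2 .
\]
Choose $\tau_n$ so small that the factor $1-m_n^2/2$ is achieved. Then $\E\varphi_n(X_{s_n})^2\to0$. But the primitive $\psi_n$ of $\varphi_n$ that vanishes at $0$ satisfies
\[
\Var\psi_n(X_{s_n})\ge\PP(B^H_{s_n}\le-1)\,\PP(B^H_{s_n}\ge2),
\]
which is bounded away from $0$. This contradicts \eqref{poinc}.
\end{proof}

\section*{Appendix: Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{domin}]
It suffices to show that $\Var\int\phi\cdot\mathrm dY^I\le\Var\int\phi\cdot\mathrm dZ^s$ for every step function $\phi:(s,T]\to\R^d$. The difference of the two covariances then defines $R$, which is continuous by Kolmogorov's criterion.

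Each strict descendant $J$ of $I$ carries one ramp, of amplitude at most $cM^H|J|^H$. Thus
\begin{equation}\label{varY}
\Var\int\phi\cdot\mathrm dY^I\le c^2M^{2H}\sum_J|J|^{2H}|\phi_J|^2,
\end{equation}
where $\phi_J$ is the average of $\phi$ on $J$. We bound this sum by duality.

Take finitely many vectors $\theta_J$ with $\sum|\theta_J|^2\le1$, and set $g=\sum_J|J|^{H-1}\theta_J\1_J$. Let $\bar H=H-1/2\in(0,1/2)$. Let $g_n$ be the part of $g$ coming from generation $n$, whose intervals have length $\ell_n$, and let $\Theta_n^2$ be the corresponding part of $\sum|\theta_J|^2$. Then
\[
\|g_n\|_{L^2}=\ell_n^{\bar H}\Theta_n,\qquad\|g_n(\cdot+y)-g_n\|_{L^2}\le2\min(1,|y|/\ell_n)^{1/2}\|g_n\|_{L^2}.
\]
Hence $\|g\|_{L^2}\le C$, and
\[
|y|^{-\bar H}\|g(\cdot+y)-g\|_{L^2}\le2\sum_n\varpi_n(y)\Theta_n,\qquad\varpi_n(y)=\min\bigl((\ell_n/|y|)^{\bar H},(|y|/\ell_n)^{1/2-\bar H}\bigr).
\]
Both $\sum_n\varpi_n(y)$ and $\int\varpi_n(y)\dd y/|y|$ are uniformly bounded. By the Cauchy--Schwarz inequality,
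\[
[g]^2:=\int_\R\|g(\cdot+y)-g\|_{L^2}^2\,|y|^{-1-2\bar H}\dd y\le C .
\]
The matrix $\sigma^+=\sigma^*(\sigma\sigma^*)^{-1}$ is H\"older continuous of order $\beta>\bar H$. So $[\sigma^+g]\le C([g]+\|g\|_{L^2})\le C$.

Up to constant factors, $[g]^2$ equals $\int|\hat g(y)|^2|y|^{2\bar H}\dd y$, and $\Var\int\psi\cdot\mathrm dB^H$ equals $\int|\hat\psi(y)|^2|y|^{-2\bar H}\dd y$. Let $\psi$ be any $\R^m$-valued step function supported in $[0,s]$. As $g$ is supported in $I$, Plancherel's theorem gives
\[
\sum_J|J|^H\theta_J\cdot\phi_J=\int\sigma^+g\cdot(\sigma^*\phi+\psi)\le C\Bigl(\Var\Bigl[\int\phi\cdot\mathrm dZ+\int\psi\cdot\mathrm dB^H\Bigr]\Bigr)^{1/2}.
\]
The infimum of this variance over $\psi$ is $\Var\int\phi\cdot\mathrm dZ^s$. Take the supremum over $(\theta_J)$, and choose $c$ small in \eqref{varY}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{krylov}]
Write $\E_v$ for the conditional expectation at time $v$. For $v<v'$, the vector $U_{v'}-\E_vU_{v'}$ is Gaussian and independent of the past at $v$. Its covariance is comparable to $(v'-v)^{2H}I_d$. For $Z$, the upper bound is clear and the lower bound follows from Lemma \ref{domin}. For $Y^I$, the upper bound follows from Lemma \ref{domin}. The lower bound holds because $[v,v']$ contains a descendant of $I$ of length at least $(v'-v)/(2M)$.

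We use Krylov's absorption argument; related bounds are in \cite{blm,bug}. Fix $v\in[s,t)$. On $(v,t]$, let $y$ be the path, measurable at time $v$, that solves
\[
y_{v'}=w_{v'}+\E_vU_{v'}+\int_s^vb(\theta,X_\theta)\dd\theta+\int_v^{v'}b_1(\theta,y_\theta)\dd\theta .
\]
Then $X=y+\bar U+\int_v^\cdot\alpha$, where
\[
\bar U=U-\E_vU,\qquad\alpha_\theta=b_1(\theta,X_\theta)-b_1(\theta,y_\theta)+b_2(\theta,X_\theta).
\]
Let $\alpha^n$ be $\alpha$, set to zero after the time at which $\int_v^\cdot|\alpha|$ reaches $n$. Put $A^n=\int_v^\cdot\alpha^n$ and $X^n=y+\bar U+A^n$, so that $X^n=X$ until that time. For smooth compactly supported $g$,
\[
g(v',X^n_{v'})=g(v',y_{v'}+\bar U_{v'})+\int_v^{v'}\nabla g(v',y_{v'}+\bar U_{v'}+A^n_\theta)\cdot\alpha^n_\theta\dd\theta .
\]
By Gaussian smoothing, $\E_v$ of the first term is at most $C\|g(v',\cdot)\|_{L^{\tilde p}}(v'-v)^{-Hd/\tilde p}$ in absolute value. Similarly, $\E_\theta$ of the gradient is at most $C\|g(v',\cdot)\|_{L^{\tilde p}}(v'-\theta)^{-H-Hd/\tilde p}$. Integrate in $v'$ and use H\"older's inequality, which applies because $\tilde\kappa>0$. With $a_n=\E_v\int_v^t|\alpha^n|\le n$, we get
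\begin{equation}\label{kr2}
\E_v\int_v^tg(v',X^n_{v'})\dd v'\le C\|g\|_{L^{\tilde q}L^{\tilde p}}|I|^{\tilde\kappa}\bigl(|I|^H+a_n\bigr).
\end{equation}
Taking finite exponents shows that the occupation measure of $X^n$ is absolutely continuous. Mollification and Fatou's lemma then extend \eqref{kr2} to all Borel $g\ge0$.

Now $|\alpha^n|\le L(|\bar U|+|A^n|)+|b_2(\cdot,X^n)|$. Using \eqref{kr2} with $g=|b_2|$, we find, for $|I|\le1$,
\[
a_n\le C|I|^\kappa\bigl(|I|^H+a_n\bigr).
\]
If $|I|\le\tau_1$ with $\tau_1$ small, this gives $a_n\le C|I|^{H+\kappa}$. Letting $n\to\infty$ in \eqref{kr2}, we obtain
\[
\E_v\int_v^t|g(v',X_{v'})|\dd v'\le C\|g\|_{L^{\tilde q}L^{\tilde p}}|I|^{H+\tilde\kappa}\qquad\text{for every }v .
\]
Khasminskii's iteration bounds the $k$th moment of $\int_I|g(v,X_v)|\dd v$ by $k!$ times the $k$th power of the right-hand side. This is \eqref{kr}.

For \eqref{fluct}, take $v=s$. The path $y$ is then deterministic, and $\Phi-\int_I\alpha$ is a constant. For $L\tau_1\le1/2$ we have
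\[
\int_I|\alpha|\le2L\int_I|\bar U|+2\int_I|b_2(v,X_v)|\dd v ,
\]
and \eqref{kr} completes the proof.
\end{proof}

\end{document}
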